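\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\PP}{\widetilde{\Pi}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The range of bilinear paraproducts]{The exact range of bilinear paraproducts on BMO-type spaces and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B35; Secondary 35S50, 42B15, 42B20, 42B25}
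\keywords{Bilinear paraproducts, BMO, sharp maximal function, factorisation, Coifman--Meyer multipliers}

\begin{abstract}
We determine the range of bilinear paraproducts on $\BMO\times X_w$ for every weight $w$, where $X_w$ are the spaces between $L^\infty$ and $\bmo$ introduced by Rodr\'iguez-L\'opez and Staubach. The values of an elliptic paraproduct form a Banach space, described by exponential integrability of the sharp maximal function. For a general paraproduct the range is identified modulo $\BMO$. As applications, we characterise the products of two functions in $\bmo$ or in $\BMO$, and we compute modulo $\BMO$ the span of the values of every Coifman--Meyer multiplier on $X_w\times X_w$.
\end{abstract}

\maketitle

\section{Introduction}

The objects studied here are the bilinear paraproduct
\begin{equation}\label{eq:para}
\Pi(f,g)(x)=\int_0^\infty Q_tf(x)\,P_tg(x)\,m(t)\frac{\dd t}{t}
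\end{equation}
and its variable coefficient version
\begin{equation}\label{eq:varpara}
\PP(f,g)(x)=\int_0^1 Q_tf(x)\,P_tg(x)\,m(t,x)\frac{\dd t}{t},
\end{equation}
in which $Q_t$ and $P_t$ localise the frequency to an annulus and to a ball of size $1/t$. We ask which functions occur as values when both arguments have bounded mean oscillation.

For bounded arguments, the theory of L.~Grafakos and R.~Torres \cite{GT} places the values in $\BMO$. S.~Rodr\'iguez-L\'opez and W.~Staubach \cite{RS} attached to each admissible weight $w$ a space $X_w$ with $L^\infty\subset X_w\subset\bmo$, and their main result \cite[Theorem 5.2]{RS} is the estimate
\begin{equation}\label{eq:RS}
\norm{\Pi(f,g)}_{\BMO_{\sigma_w}}\lesssim\norm{f}_{\BMO}\norm{g}_{X_w}.
\end{equation}
Here $\BMO_{\sigma_w}$ is the image of $\BMO$ under a Fourier multiplier $\sigma_w$ of size $w(1/|\xi|)$. S.~Arias and Rodr\'iguez-L\'opez later treated $L^p\times X_w$ and $H^1\times X_w$ in \cite{AR1}, and symbols of type $(1,1)$ in \cite{AR2}, again with targets of logarithmic smoothness. To our knowledge \eqref{eq:RS} has not been improved.

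We replace $\BMO_{\sigma_w}$ by the optimal target. It is a space $Y_w$, defined by asking that the sharp maximal function $u^\#$ belong to an exponential Morrey-type space $E_w$ (Definition \ref{def:EY}). Our main result, Theorem \ref{thm:main}, requires no admissibility of $w$. It shows that $\Pi$ maps $\BMO\times X_w$ into $Y_w$. If $\Pi$ is elliptic, as the standard paraproducts are, then \emph{every} element of $Y_w$ is a single value $\Pi(f,g)$. For instance, modulo constants,
\begin{equation}\label{eq:introbmo}
\Pi(\BMO\times\bmo)=\Big\{u:\ \sup_{y\in\R^n}\int_{|x-y|<1}e^{u^\#(x)/\lambda}\dd x<\infty\ \text{ for some }\lambda>0\Big\}.
\end{equation}
The space $Y_w$ is contained in $\BMO_{\sigma_w}$, and properly so for every unbounded admissible weight (Proposition \ref{prop:compare}). Theorem \ref{thm:main} also identifies the optimal domains. The first factor $\BMO$ cannot be enlarged, while the second can be enlarged exactly to $E_w$. Theorem \ref{thm:global} gives the range on all of $\BMO\times\BMO$, and Theorem \ref{thm:var} treats \eqref{eq:varpara} with log-H\"older rather than Lipschitz coefficients.

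There are two applications. Theorem \ref{thm:prod} characterises the products of two functions in $X_w$, in $\bmo$ and in $\BMO$; each of these sets turns out to be a vector space. Theorem \ref{thm:CM} computes the span of the values of an arbitrary Coifman--Meyer multiplier on $X_w\times X_w$. For these multipliers, and for non-elliptic paraproducts, our description holds only modulo $\BMO$.

The upper bounds come from a sharp function estimate of the type introduced by A.~C\'ordoba and C.~Fefferman \cite{CF}, so the main point of the paper is the converse. Several earlier ideas enter its proof. Majorants in $\BMO$ are built with the theorem of R.~Coifman and R.~Rochberg \cite{CR}. Dividing by such a majorant is the method by which A.~Bonami, T.~Iwaniec, P.~Jones and M.~Zinsmeister \cite{BIJZ} factorised holomorphic functions in $H^1\cdot\mathrm{BMOA}$; see also \cite{BK}. That the paraproduct with $1/g$ should approximately invert the paraproduct with $g$ is a principle of J.-M.~Bony's calculus \cite{Bony}. We implement it for unbounded $g$, in the weighted $\BMO$ spaces of B.~Muckenhoupt and R.~Wheeden \cite{MW}. Two-sided norm estimates for paraproducts on Hardy spaces were obtained by S.~Shaabani \cite{Sh}.

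Section \ref{sec:prelim} fixes the notation and lists the classical results that we use. The function spaces are studied in Section \ref{sec:spaces}, and the action of multipliers on them in Section \ref{sec:local}. Section \ref{sec:para} contains the theorems on paraproducts. Sections \ref{sec:prod} and \ref{sec:CM} contain the two applications.

\section{Preliminaries}\label{sec:prelim}

Functions are complex valued. A ball $B\subset\R^n$ has centre $x_B$ and radius $r_B$, the unit ball is $B_0$, and $v_B$ is the average of $v$ over $B$. We set
\[
\osc_p(v,B)=\big((|v-v_B|^p)_B\big)^{1/p},\qquad \osc=\osc_1,\qquad v^\#(x)=\sup_{B\ni x}\osc(v,B).
\]
We write $M$ for the uncentred maximal operator and $M_pv=(M|v|^p)^{1/p}$. Elements of $\BMO$ are functions, so $\norm{v}_{\BMO}=\sup_B\osc(v,B)$ is a seminorm. Values of multipliers and paraproducts are defined modulo constants, and identities involving them are understood in this sense. Implicit constants may depend on $n$, on exponents and on the operators. Unless stated otherwise, they do not depend on the ball or on the weight.

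A \emph{Mikhlin symbol} on $\R^d$ is a function $a\in C^\infty(\R^d\setminus\{0\})$ with $|\partial^\alpha a(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$. A Mikhlin symbol $\sigma$ on $\R^{2n}$ defines the \emph{Coifman--Meyer multiplier}
\[
T_\sigma(f,g)(x)=(2\pi)^{-2n}\iint\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)e^{ix\cdot(\xi+\eta)}\dd\xi\dd\eta .
\]

We shall use the following classical facts, in which $c$ and $C$ depend only on $n$.
\begin{itemize}
\item[(F1)] (John--Nirenberg; see \cite[Ch.~IV]{S}.) If $\norm{g}_{\BMO}\le1$, then $(e^{c|g-g_B|})_B\le2$, $\osc_p(g,B)\le Cp$ and $|g_{2^kB}-g_B|\le Ck$ for $k=0,1,\dots$
\item[(F2)] (\cite{CR}.) If $0<MV<\infty$ almost everywhere, then $\norm{\log MV}_{\BMO}\le C$.
\item[(F3)] Let $I$ be a cube, let $u\in L^1(I)$, and let $u^\#_I$ be the sharp function formed with subcubes of $I$. Then $\norm{u-u_I}_{L^p(I)}\le Cp\,\Vert u_I^\#\Vert_{L^p(I)}$ for $2\le p<\infty$. This is the local Fefferman--Stein inequality. The constant $Cp$ follows from the rearrangement estimate in \cite[Ch.~5, \S7]{BS} and Hardy's inequality.
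\item[(F4)] (\cite{S,CM,GT}.) Away from the origin, the inverse Fourier transform $k$ of a Mikhlin symbol on $\R^d$ is smooth and $|\nabla k(y)|\lesssim|y|^{-d-1}$. For $1<q<\infty$, the operators $a(D):L^q\to L^q$ and $T_\sigma:L^{2q}\times L^{2q}\to L^q$ are bounded. The bounds involve finitely many of the constants $C_\alpha$.
\end{itemize}

\section{Weights and related function spaces}\label{sec:spaces}

\begin{defn}
A \emph{weight} is any function $w:(0,\infty)\to[1,\infty)$. The space $X_w$ is defined by the norm
\[
\norm{g}_{X_w}=\norm{g}_{\BMO}+\sup_B\frac{|g_B|}{w(r_B)},
\]
and the \emph{envelope} of $w$ is $w_*(t)=\inf_{s>0}\big(w(s)+\log_+(s/t)\big)$.
\end{defn}

This is one of the equivalent norms on $X_w$ given in \cite[Section 4]{RS}. From the definition,
\begin{equation}\label{eq:env}
1\le w_*\le w,\qquad w_*(t')\le w_*(t)\le w_*(t')+\log(t'/t)\quad\text{for }t\le t'.
\end{equation}

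\begin{defn}\label{def:EY}
The space $E_w$ consists of the measurable functions $F$ for which
\[
\norm{F}_{E_w}=\inf\Big\{\lambda>0:\ \frac1{|B|}\int_Be^{|F|/\lambda}\dd x\le e^{w_*(r_B)}\ \text{ for all balls }B\Big\}
\]
is finite. The space $Y_w$ consists of the $u\in L^1_{\rm loc}$ with $\norm{u}_{Y_w}:=\Vert u^\#\Vert_{E_w}<\infty$.
\end{defn}

By convexity and Fatou's lemma, $\norm{\cdot}_{E_w}$ is a lattice norm with the Fatou property. We have $L^\infty\subset E_w$, and hence $\BMO\subset Y_w$. Jensen's inequality gives $|F|_B\le w_*(r_B)\norm{F}_{E_w}$, and it also shows that for $A\ge1$
\begin{equation}\label{eq:jensen}
(e^{|F|})_B\le Ae^{Aw_*(r_B)}\ \text{ for all }B\quad\Longrightarrow\quad\norm{F}_{E_w}\le2A.
\end{equation}

\subsection*{Examples}
\begin{enumerate}
\item If $\liminf_{t\to0}w(t)<\infty$, then $w_*$ is bounded, $X_w=E_w=L^\infty$ and $Y_w=\BMO$. Otherwise $w_*(t)\to\infty$ as $t\to0$.
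\item If $w(t)=(1+\log_+1/t)^\alpha$ with $0<\alpha\le1$, then $w_*=w$. For $\alpha=1$ one has $X_w=\bmo$ by \cite[Theorem 4.3]{RS}, and
\begin{equation}\label{eq:Elog}
F\in E_w\iff\sup_{r_B=1}\int_Be^{|F|/\lambda}\dd x<\infty\ \text{ for some }\lambda>0.
\end{equation}
Indeed, the condition on the right gives $(e^{|F|/\lambda})_B\le A\max(1,r_B^{-n})$ for all $B$, and \eqref{eq:jensen} applies.
\item By \eqref{eq:env}, $w_*(|x|)$ is a $1$-Lipschitz function of $\log|x|$ and is at most $w_*(r)+\log_+(r/|x|)$ for every $r>0$. Hence $\norm{w_*(|\cdot|)}_{X_w}\lesssim1$ for every weight.
\end{enumerate}

\begin{defn}
A \emph{gauge} is a function $\rho\ge1$ with $\norm{\rho}_{\BMO}\le1$. The space $\BMO(\rho)$ is defined by the seminorm
\[
\norm{u}_\rho=\sup_B\frac{\osc(u,B)}{\rho_B}.
\]
\end{defn}

Implicit constants will not depend on the gauge. Modulo constants, $\BMO(\rho)$ and $Y_w$ are Banach spaces, because a Cauchy sequence converges in $L^1_{\rm loc}/\C$ and both norms are lower semicontinuous under that convergence. The next result shows that $Y_w$ is the union of the spaces $\BMO(\rho)$ over the gauges in $X_w$.

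\begin{prop}\label{prop:gauge}
Let $w$ be a weight.
\begin{enumerate}
\item For $g\in X_w$ one has $|g_B|\lesssim w_*(r_B)\norm{g}_{X_w}$ and $\norm{g}_{E_w}\lesssim\norm{g}_{X_w}$.
\item If $\norm{F}_{E_w}\le1$, there is a gauge $\rho$ with $\norm{\rho}_{X_w}\lesssim1$ and $|F|\le M_pF\le Cp\rho$ for $1\le p<\infty$. In particular, $M_p$ is bounded on $E_w$.
\item For every gauge, $\norm{u}_{Y_w}\lesssim\norm{u}_\rho\norm{\rho}_{X_w}$. Conversely, for each $u\in Y_w$ there is a gauge with $\norm{\rho}_{X_w}\lesssim1$ and $\norm{u}_\rho\lesssim\norm{u}_{Y_w}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\norm{g}_{X_w}\le1$, so that $|g|_{B'}\le2w(s)$ for all balls $B'$ of radius $s$. If $s\le r_B$, averaging over the balls $B(y,s)$ with $y\in2B$ gives $|g|_B\le2^{n+1}w(s)$. If $s>r_B$, comparison with $B(x_B,s)$ gives $|g_B|\le w(s)+C(1+\log(s/r_B))$. Thus $|g_B|\lesssim w_*(r_B)$. By (F1), $(e^{c|g|})_B\le2e^{Cw_*(r_B)}$, and we apply \eqref{eq:jensen}.

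(2) Put $V=e^{|F|}$. A ball meeting $B$ either lies in $3B$ or has radius at least $r_B$. Since $w_*$ is non-increasing, $MV\le M(V\chi_{3B})+e^{w_*(r_B)}$ on $B$. Kolmogorov's inequality gives $((MV)^{1/2})_B\lesssim e^{w_*(r_B)/2}$, and Jensen's inequality then gives
\[
0\le(\log MV)_B\le C+w_*(r_B).
\]
By (F2), $\rho=1+c\log MV$ is a gauge with $\norm{\rho}_{X_w}\lesssim1$ if $c$ is a small dimensional constant. The function $s\mapsto(p+\log s)^p$ is concave on $[1,\infty)$, so $(|F|^p)_B\le(p+\log V_B)^p$ for every ball. Hence $M_pF\le p+\log MV\le Cp\rho$. The boundedness of $M_p$ now follows from (1).

(3) The first claim follows from $u^\#\le\norm{u}_\rho M\rho$. For the second, apply (2) to $u^\#/\norm{u}_{Y_w}$ and use $\osc(u,B)\le(u^\#)_B$.
\end{proof}

\begin{lem}\label{lem:JN}
If $\rho$ is a gauge and $\norm{u}_\rho\le1$, then for $p\ge2$ and $k=0,1,\dots$
\[
\osc_p(u,B)\le Cp(p+\rho_B),\qquad|u_{2^kB}-u_B|\le Ck(k+\rho_B),
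\]
where $C$ depends only on $n$.
\end{lem}

\begin{proof}
If $B'$ is the ball circumscribed about a cube $J$, then $\rho_{B'}\le\rho_J+C\lesssim\rho_J$. So the mean oscillation of $u$ over $J$ is $\lesssim\rho_J$. For the cube $I$ circumscribed about $B$ this gives $u_I^\#\lesssim M(\rho\chi_I)$. The first estimate follows from (F3) and (F1), since $M$ is bounded on $L^p$ uniformly for $p\ge2$. For the second, $|u_{2^kB}-u_B|\lesssim\sum_{j=1}^k\rho_{2^jB}$, and we use (F1) again.
\end{proof}

The union of $\BMO(\rho)$ over all gauges also has an intrinsic description. Let
\[
u^\flat(x)=\sup\{\osc(u,B):\ x\in B,\ r_B\le2(1+|x|)\}.
\]

\begin{defn}
The space $Y_\infty$ consists of the $u\in L^1_{\rm loc}$ such that $F=u^\flat$ satisfies
\begin{equation}\label{eq:expglobal}
\int_{\R^n}\frac{e^{F(x)/\lambda}}{(1+|x|)^{n+1}}\dd x<\infty\quad\text{for some }\lambda>0.
\end{equation}
\end{defn}

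\begin{prop}\label{prop:Yinf}
A function $u$ lies in $Y_\infty$ if and only if $u\in\BMO(\rho)$ for some gauge $\rho$. In that case $\rho$ can be chosen so that $u/\rho^2$ is bounded.
\end{prop}

\begin{proof}
Any $F\ge0$ satisfying \eqref{eq:expglobal} is dominated by a multiple of a gauge. Indeed, if $V$ denotes the integrand, then $F/\lambda\le\log MV+(n+1)\log(1+|x|)$, and the right-hand side is in $\BMO$ by (F2). At least half of any ball $B$ lies in $\{|x|\ge r_B/2\}$, so $\osc(u,B)\le2(u^\flat)_B$. This proves the ``only if'' part.

It remains to show that $F=u^\flat+|u|^{1/2}$ satisfies \eqref{eq:expglobal} when $\norm{u}_\rho\le1$. Let $B_k=2^kB_0$. On $B_k$ we have $u^\flat\le M(\rho\chi_{B_{k+4}})$. By (F1) and Lemma \ref{lem:JN}, there is $A=A(u,\rho)$ with $(F^p)_{B_k}\le A^p(p+k)^p$ for all $p\ge2$ and $k\ge0$. Since $(p+k)^p\le(2p)^pe^{k/2}$,
\[
\int\frac{F^p\dd x}{(1+|x|)^{n+1}}\le C\sum_{k\ge0}2^{-k}(F^p)_{B_k}\le C'(2Ap)^p ,
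\]
with dimensional constants. Summing the exponential series gives \eqref{eq:expglobal}.
\end{proof}

\section{Local estimates for multipliers}\label{sec:local}

To each ball we attach the probability measure $\dd\nu_B=c_nr_B(r_B+|x-x_B|)^{-n-1}\dd x$ and, for $1\le p<\infty$, the quantities
\[
[v]_{p,B}=\norm{v}_{L^p(\nu_B)},\qquad\{v\}_{p,B}=\inf_{c\in\C}[v-c]_{p,B}.
\]
Let $\G$ be the Fr\'echet space $\bigcap_{p<\infty}L^p(\nu_{B_0})$. We have $[v]_{p,B}^p\approx\sum_{k\ge0}2^{-k}(|v|^p)_{2^kB}$ and $\nu_{2^kB}\le2^k\nu_B$, so
\begin{equation}\label{eq:basic}
[v]_{p,B}\lesssim\inf_BM_pv,\qquad|v|_{2^kB}\lesssim[v]_{p,2^kB}\le2^{k/p}[v]_{p,B}.
\end{equation}
Telescoping the averages over the balls $2^kB$ gives
\begin{equation}\label{eq:tele}
\osc_p(v,B)\lesssim\{v\}_{p,B}\approx[v-v_B]_{p,B}\lesssim\sum_{k\ge0}2^{-k/p}\osc_p(v,2^kB).
\end{equation}

We write $v=O_B(\lambda)$ if $\{v\}_{p,B}\le C_p\lambda$ for every $p<\infty$. Here $v$ and $\lambda$ may depend on $B$, but $C_p$ may not. A fixed function which is $O_B(1)$ for all $B$ belongs to $\BMO$. By \eqref{eq:tele}, (F1), Lemma \ref{lem:JN} and Proposition \ref{prop:gauge},
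\begin{equation}\label{eq:sizes}
u=O_B(\norm{u}_{\BMO}),\qquad u=O_B(\rho_B\norm{u}_\rho),\qquad u=O_B\big(w_*(r_B)\norm{u}_{Y_w}\big).
\end{equation}
Together with \eqref{eq:basic}, this shows that $\BMO$, $E_w$, $Y_w$ and $Y_\infty$ lie in $\G$.

\begin{prop}\label{prop:local}
Mikhlin multipliers and Coifman--Meyer multipliers extend uniquely to continuous maps $\G\to\G/\C$ and $\G\times\G\to\G/\C$. For $1\le p<\infty$,
\begin{equation}\label{eq:local}
\{a(D)v\}_{p,B}\lesssim\{v\}_{2p,B},\qquad\{T_\sigma(f,g)\}_{p,B}\lesssim[f]_{4p,B}[g]_{4p,B}.
\end{equation}
Moreover $a(D)1=0$, $a(D)a'(D)=(aa')(D)$, and
\begin{equation}\label{eq:T1}
T_\sigma(f,1)=\sigma(D,0)f,\qquad T_\sigma(1,g)=\sigma(0,D)g.
\end{equation}
If symbols with uniform bounds converge pointwise, then the corresponding operators converge in $\G/\C$ for all arguments in $\G$.
\end{prop}

\begin{proof}
Let $f,g$ be Schwartz functions and $q=2p$. Take a smooth $0\le\chi\le1$ equal to $1$ on $2B$ and supported in $4B$. By (F4), $\norm{T_\sigma(\chi f,\chi g)}_{L^q}\lesssim|B|^{1/q}[f]_{2q,B}[g]_{2q,B}$. By the kernel estimate in (F4) and by \eqref{eq:basic}, on $B$ we have
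\[
r_B\big|\nabla\big(T_\sigma(f,g)-T_\sigma(\chi f,\chi g)\big)\big|\lesssim\sum_{k\ge0}2^{-k}|f|_{2^kB}|g|_{2^kB}\lesssim[f]_{2q,B}[g]_{2q,B}.
\]
Hence $\osc_q(T_\sigma(f,g),B)\lesssim[f]_{2q,B}[g]_{2q,B}$. Applied to $2^kB$, this yields
\[
\osc_p(T_\sigma(f,g),2^kB)\lesssim2^{k/(2p)}[f]_{4p,B}[g]_{4p,B},
\]
and \eqref{eq:tele} gives the bilinear estimate. The same argument gives $\{a(D)v\}_{p,B}\lesssim[v]_{2p,B}$.

The functions with Fourier transform in $C_c^\infty(\R^n\setminus\{0\})$ are dense in $L^p(\R^n)$ for $1<p<\infty$, and therefore in $\G$. This gives the extensions. The composition rule and the convergence statement hold on this dense class, so they hold on $\G$.

Finally, let $\gamma$ be a Schwartz function with $\gamma(0)=1$, and put $\gamma_\varepsilon=\gamma(\varepsilon\,\cdot)$. Then $\gamma_\varepsilon\to1$ in $\G$, and $\norm{\nabla a(D)\gamma_\varepsilon}_{L^\infty}\to0$. Thus $a(D)1=0$, which allows us to replace $[v]_{2p,B}$ by $\{v\}_{2p,B}$. For Schwartz $f$, dominated convergence gives $T_\sigma(f,\gamma_\varepsilon)\to\sigma(D,0)f$ uniformly. By density and symmetry, \eqref{eq:T1} follows.
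\end{proof}

In particular, Mikhlin multipliers preserve the relation $v=O_B(\lambda)$.

\begin{cor}\label{cor:exp}
\begin{enumerate}
\item For $f,g\in\BMO$ and every ball $B$,
\begin{equation}\label{eq:expansion}
T_\sigma(f,g)=g_B\,\sigma(D,0)f+f_B\,\sigma(0,D)g+O_B(\norm{f}_{\BMO}\norm{g}_{\BMO}).
\end{equation}
\item Mikhlin multipliers are bounded on $\BMO(\rho)$ and on $Y_w$.
\item If $\widehat\theta\in C_c^\infty(\R^n)$ and $u\in Y_w$, then $\theta*u\in\BMO$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:T1}, the error in \eqref{eq:expansion} is $T_\sigma(f-f_B,g-g_B)$, to which \eqref{eq:local} applies. Part (2) follows from \eqref{eq:local}, \eqref{eq:sizes} and Proposition \ref{prop:gauge}(3). For (3), let $A=w_*(1)\norm{u}_{Y_w}$. If $r_B\ge1$, then $\osc(\theta*u,B)\lesssim\{u\}_{2,B}\lesssim A$. Small balls are handled by $|\nabla\theta*u(x)|\lesssim\{u\}_{1,B(x,1)}\lesssim A$.
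\end{proof}

We now compare $Y_w$ with the target in \eqref{eq:RS}. An admissible weight in the sense of \cite{RS} is bounded on $[1,\infty)$ and satisfies $w(t)\approx w(s)$ for $t\approx s$. The norm of $\BMO_{\sigma_w}$ is $\norm{a(D)u}_{\BMO}$, where $a=1/\sigma_w$ satisfies
\begin{equation}\label{eq:sigmaw}
|\partial^\alpha a(\xi)|\lesssim w(1/|\xi|)^{-1}|\xi|^{-|\alpha|}
\end{equation}
by \cite[Lemma 3.3]{RS}. Here and in the next proof the constants depend on $w$.

\begin{prop}\label{prop:compare}
If $w$ is admissible, then $Y_w\subset\BMO_{\sigma_w}$ continuously. If $w$ is also unbounded, the inclusion is strict.
\end{prop}

\begin{proof}
Let $\norm{u}_{Y_w}\le1$ and let $B$ have radius $r$. Use a dyadic partition of unity to write $a=a_0+\sum_{j\ge1}a_j$, where $a_0$ is supported in $|\xi|\ge1/r$ and $a_j$ in $|\xi|\approx(2^jr)^{-1}$. By \eqref{eq:sigmaw} and \eqref{eq:env}, the symbols $w_*(2^jr)a_j$, $j\ge0$, satisfy uniform Mikhlin bounds. So \eqref{eq:local} and \eqref{eq:sizes} give $\osc(a_0(D)u,B)\lesssim1$. For $j\ge1$ we have on $B$
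\[
|\nabla a_j(D)u|\lesssim\frac{\{u\}_{1,2^jB}}{2^jr\,w_*(2^jr)}\lesssim\frac1{2^jr}.
\]
Summing in $j$ gives $\osc(a(D)u,B)\lesssim1$.

If $w$ is unbounded, choose positive integers $j_1<j_2<\dots$ with $w(2^{-j_k})\ge k^2$, and let $\Lambda=\sum_k\exp(i2^{j_k}x_1)$. Then $a(D)\Lambda$ is bounded, so $\Lambda\in\BMO_{\sigma_w}$. By the Riemann--Lebesgue lemma, the periodic distribution $\Lambda$ is not locally integrable.
\end{proof}

\begin{prop}\label{prop:onto}
Suppose that $w(t)\to\infty$ as $t\to0$, and let $a_1,\dots,a_N$ be Mikhlin symbols. Then $\sum_ja_j(D)Y_w+\BMO=Y_w$ if and only if
\[
\liminf_{|\xi|\to\infty}\sum_j|a_j(\xi)|>0.
\]
\end{prop}

\begin{proof}
If the limit inferior is positive, take $\widehat\theta\in C_c^\infty$ equal to $1$ on a large ball. Then $a_j'=(1-\widehat\theta)\overline{a_j}/\sum_i|a_i|^2$ are Mikhlin symbols and $u=\sum_ja_j(D)a_j'(D)u+\theta*u$. Corollary \ref{cor:exp} finishes this direction.

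Conversely, suppose that the spaces coincide, while $\varepsilon_k=\sum_j|a_j(\xi_k)|\to0$ along a sequence with $|\xi_k|\to\infty$. Fix $L\ge2$ and a real $\gamma$ with $\widehat\gamma\in C_c^\infty(B_0)$ and $\norm{\gamma}_{L^2}=1$. Put $t_k=L/|\xi_k|$ and
\[
u_k(x)=w_*(t_k)e^{i\xi_k\cdot x}\gamma(x/t_k),\qquad H_k(x)=t_k^{-n}e^{-i\xi_k\cdot x}\gamma(x/t_k).
\]
By \eqref{eq:env}, $|u_k(x)|\lesssim w_*(|x|)$. Since $u_k^\#\le2Mu_k$, Example (3) and Proposition \ref{prop:gauge} give $\norm{u_k}_{Y_w}\lesssim1$. By the open mapping theorem, $u_k=\sum_ja_j(D)v_{j,k}+h_k$ with $\sum_j\norm{v_{j,k}}_{Y_w}+\norm{h_k}_{\BMO}\le A$, where $A$ is independent of $k$ and $L$.

The functions $H_k$ and $a_j(-D)H_k$ have integral zero. On $B_0$, the function $\zeta\mapsto a_j(\xi_k-\zeta/t_k)$ and each of its derivatives are $O(\varepsilon_k+1/L)$. Therefore
\[
|a_j(-D)H_k(x)|\lesssim(\varepsilon_k+1/L)\,t_k(t_k+|x|)^{-n-1}.
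\]
Using \eqref{eq:sizes} on $B(0,t_k)$, we obtain
\[
w_*(t_k)=\int u_kH_k=\sum_j\int v_{j,k}\,a_j(-D)H_k+\int h_kH_k\lesssim A(\varepsilon_k+1/L)w_*(t_k)+A.
\]
Divide by $w_*(t_k)$ and let $k\to\infty$. This gives $1\lesssim A/L$, which is false for large $L$.
\end{proof}

\section{The range of bilinear paraproducts}\label{sec:para}

\subsection{Constant coefficient paraproducts}
Let $P_t=\widehat\phi(tD)$ and $Q_t=\widehat\psi(tD)$, where $\widehat\phi\in C_c^\infty(\R^n)$ and $\widehat\psi\in C_c^\infty(\R^n\setminus\{0\})$. As in \cite{RS} we assume $\widehat\phi(0)\ne0$, and we normalise $\widehat\phi(0)=1$. Let $m$ be bounded and measurable. The paraproduct \eqref{eq:para} has the symbol $\int_0^\infty\widehat\psi(t\xi)\widehat\phi(t\eta)m(t)\dd t/t$. This is a Mikhlin symbol on $\R^{2n}$, because $t|\xi|\approx1$ and $t|\eta|\lesssim1$ wherever the integrand is nonzero.

By Proposition \ref{prop:local}, $\Pi(f,g)$ is defined for $f,g\in\G$, and it is the limit modulo constants of the integrals over $\varepsilon<t<1/\varepsilon$. Furthermore,
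\begin{equation}\label{eq:mu}
\Pi(1,g)=0,\qquad\Pi(f,1)=\mu(D)f,\qquad\text{where }\mu(\xi)=\int_0^\infty\widehat\psi(t\xi)m(t)\frac{\dd t}{t}.
\end{equation}

\begin{defn}
The paraproduct $\Pi$ is \emph{elliptic} if $\inf_{\xi\ne0}|\mu(\xi)|>0$.
\end{defn}

For example, $\Pi$ is elliptic if $\widehat\psi\ge0$ is radial and nonzero and $\inf m>0$. We fix one paraproduct $\Pi_0$ with $\phi,\psi$ real, $m=1$ and $\mu=1$. Below, $\Pi(\BMO\times X_w)$ denotes the set of values of $\Pi$, with no span or closure taken.

\begin{thm}\label{thm:main}
Let $w$ be any weight and $\Pi$ any paraproduct. The following statements hold with constants independent of $w$.
\begin{enumerate}
\item $\norm{\Pi(f,g)}_{Y_w}\lesssim\norm{f}_{\BMO}\norm{g}_{E_w}\lesssim\norm{f}_{\BMO}\norm{g}_{X_w}$.
\item If $\Pi$ is elliptic, then $\Pi(\BMO\times X_w)=Y_w$ and
\[
\norm{u}_{Y_w}\approx\inf\big\{\norm{f}_{\BMO}\norm{g}_{X_w}:\ u=\Pi(f,g)\big\}.
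\]
\item In general, $\Pi(\BMO\times X_w)+\BMO=\mu(D)Y_w+\BMO$. When $w(t)\to\infty$ as $t\to0$, this space equals $Y_w$ if and only if $\liminf_{|\xi|\to\infty}|\mu(\xi)|>0$.
\item If $\Pi$ is elliptic, then for all $f,g\in\G$, with infinite values allowed,
\[
\norm{\Pi(\cdot,g)}_{\BMO\to Y_w}\approx\norm{g}_{E_w},\qquad\norm{\Pi(f,\cdot)}_{X_w\to Y_w}\approx\norm{f}_{\BMO}.
\]
\end{enumerate}
\end{thm}

By Proposition \ref{prop:compare}, part (1) contains \eqref{eq:RS}. We record the most important special case first.

\begin{cor}
For an elliptic paraproduct, the identity \eqref{eq:introbmo} holds. For $g\in\G$, the operator $\Pi(\cdot,g)$ is bounded from $\BMO$ to that space if and only if $\sup_{r_B=1}\int_Be^{|g|/\lambda}<\infty$ for some $\lambda>0$.
\end{cor}

\begin{proof}
Take $w(t)=1+\log_+1/t$ in parts (2) and (4), and use \eqref{eq:Elog}.
\end{proof}

The proof of Theorem \ref{thm:main} rests on two results about a fixed gauge. The first produces one function that behaves like $u/\rho_B^j$ on every ball $B$ at once. The case $j=2$ will be needed in Section \ref{sec:CM}.

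\begin{lem}\label{lem:div}
Let $\rho$ be a gauge, $\norm{u}_\rho\le1$ and $j\in\{1,2\}$. Then $F_j=\Pi_0(u,\rho^{-j})$ satisfies, for every ball $B$,
\[
\rho_B^jF_j=u+O_B(1),\qquad F_j=O_B(\rho_B^{1-j}).
\]
\end{lem}

\begin{proof}
Put $d=\rho-\rho_B$. Since $\rho\ge1$, we have $\rho_B/\rho\le1+|d|$. It follows that
\begin{equation}\label{eq:recip}
\rho^{-1}\le\rho_B^{-1}(1+|d|),\qquad|\rho^{-j}-\rho_B^{-j}|\le2\rho_B^{-j-1}(1+|d|)^{j+1}.
\end{equation}
Hence $[\rho^{-j}-\rho_B^{-j}]_{p,B}\lesssim\rho_B^{-j-1}$ for every $p$, while $[u-u_B]_{p,B}\lesssim\rho_B$ by \eqref{eq:sizes}. By \eqref{eq:mu} and \eqref{eq:local},
\[
F_j-\rho_B^{-j}u=\Pi_0\big(u-u_B,\ \rho^{-j}-\rho_B^{-j}\big)=O_B(\rho_B^{-j}).
\]
This is the first claim. The second follows from it, since $u=O_B(\rho_B)$.
\end{proof}

\begin{prop}\label{prop:iso}
Let $\Pi$ be a paraproduct and $\rho$ a gauge.
\begin{enumerate}
\item For $u\in\BMO(\rho)$, the function $F=\Pi_0(u,1/\rho)$ satisfies
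\[
\norm{F}_{\BMO}+\norm{\Pi(F,\rho)-\mu(D)u}_{\BMO}\lesssim\norm{u}_\rho.
\]
\item If $\Pi$ is elliptic, there is a constant $K$, depending only on $\Pi$, such that $\Pi(\cdot,\rho)$ is an isomorphism of $\BMO/\C$ onto $\BMO(\rho)/\C$ whenever $\rho\ge K$. In that case $\norm{\Pi(f,\rho)}_\rho\approx\norm{f}_{\BMO}$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:expansion}, every $f\in\BMO$ satisfies
\begin{equation}\label{eq:freeze}
\Pi(f,\rho)=\rho_B\,\mu(D)f+O_B(\norm{f}_{\BMO}).
\end{equation}

(1) Let $\norm{u}_\rho\le1$. Lemma \ref{lem:div} gives $\norm{F}_{\BMO}\lesssim1$. Together with \eqref{eq:freeze}, it also gives
\[
\Pi(F,\rho)=\mu(D)(\rho_BF)+O_B(1)=\mu(D)u+O_B(1)
\]
for every $B$, as required.

(2) Now $1/\mu$ is a Mikhlin symbol, so $\norm{\mu(D)f}_{\BMO}\approx\norm{f}_{\BMO}$. Dividing \eqref{eq:freeze} by $\rho_B\ge K$ gives
\[
\big|\norm{\Pi(f,\rho)}_\rho-\norm{\mu(D)f}_{\BMO}\big|\lesssim K^{-1}\norm{f}_{\BMO}.
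\]
This proves the norm equivalence for large $K$. Next put $Su=\Pi_0(\mu(D)^{-1}u,1/\rho)$. By (1) and Corollary \ref{cor:exp}(2), $S$ maps $\BMO(\rho)$ boundedly into $\BMO$, and
\[
\norm{\Pi(Su,\rho)-u}_\rho\le K^{-1}\norm{\Pi(Su,\rho)-u}_{\BMO}\le C_0K^{-1}\norm{u}_\rho ,
\]
where $C_0$ depends only on $\Pi$. For $K\ge2C_0$, the map $u\mapsto\Pi(Su,\rho)$ is invertible on $\BMO(\rho)/\C$ by a Neumann series. Hence $\Pi(\cdot,\rho)$ is onto.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
We treat the four parts in order.

\subsubsection*{The upper bound}
Since $\Pi(f,g)=\Pi(f-f_B,g)$, the estimates \eqref{eq:local} and \eqref{eq:basic} give
\[
\osc(\Pi(f,g),B)\lesssim[f-f_B]_{4,B}[g]_{4,B}\lesssim\norm{f}_{\BMO}\inf_BM_4g .
\]
Thus $\Pi(f,g)^\#\lesssim\norm{f}_{\BMO}M_4g$, and (1) follows from Proposition \ref{prop:gauge}.

\subsubsection*{The range in the elliptic case}
Let $u\in Y_w$ and take $\rho$ from Proposition \ref{prop:gauge}(3). Then $g=\rho+K$ is a gauge with $\norm{g}_{X_w}\lesssim1$ and $\norm{u}_g\le\norm{u}_\rho\lesssim\norm{u}_{Y_w}$. Proposition \ref{prop:iso}(2) provides $f$ with $\Pi(f,g)=u$ and $\norm{f}_{\BMO}\lesssim\norm{u}_{Y_w}$. Together with (1), this proves (2).

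\subsubsection*{The range in general}
For $f,g\in\BMO$, both $\Pi(f,g)$ and $\mu(D)\Pi_0(f,g)$ equal $g_B\mu(D)f+O_B(\norm{f}_{\BMO}\norm{g}_{\BMO})$. Their difference is therefore in $\BMO$. Applying (1) to $\Pi_0$ gives one inclusion in (3). The other follows from Propositions \ref{prop:gauge}(3) and \ref{prop:iso}(1). The criterion for equality with $Y_w$ is Proposition \ref{prop:onto}.

\subsubsection*{The optimal domains}
Only the lower bounds in (4) remain. Choose $\xi_k$ with $|\xi_k|\to\infty$ and $|\mu(\xi_k)|\to\lambda>0$, and let $f_k(x)=e^{i\xi_k\cdot x}$. Then $\Pi(f_k,g)=f_kG_k$, where
\[
G_k-\mu(\xi_k)g=\int_0^\infty\widehat\psi(t\xi_k)(P_tg-g)\,m(t)\frac{\dd t}{t}\longrightarrow0\quad\text{in }L^1_{\rm loc}.
\]
By the Riemann--Lebesgue lemma, $\osc(f_kG_k,B)\to\lambda|g|_B$ for every $B$. So $\lambda Mg\le\liminf_k\Pi(f_k,g)^\#$. Since $\norm{f_k}_{\BMO}\le2$, the Fatou property of $E_w$ gives $\lambda\norm{g}_{E_w}\le2\norm{\Pi(\cdot,g)}_{\BMO\to Y_w}$.

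Now let $A=\norm{\Pi(f,\cdot)}_{X_w\to Y_w}<\infty$, and suppose first that $f\in\BMO$. Given $B$ and $L\ge1$, take $g(x)=L+w_*(|x-x_B|)$. By Example (3), $\norm{g}_{\BMO}\lesssim1$ and $\norm{g}_{X_w}\lesssim L$. Also $g_B\ge L+w_*(r_B)$. From \eqref{eq:expansion} we get
\[
(L+w_*(r_B))\osc(\mu(D)f,B)\lesssim ALw_*(r_B)+\norm{f}_{\BMO}.
\]
Hence $\norm{f}_{\BMO}\lesssim AL+L^{-1}\norm{f}_{\BMO}$, and a large fixed $L$ gives $\norm{f}_{\BMO}\lesssim A$.

For general $f\in\G$ we have $f=\mu(D)^{-1}\Pi(f,1)\in Y_w$, so $P_\varepsilon f\in\BMO$ by Corollary \ref{cor:exp}(3). The integral $P_\varepsilon f=\int\phi(y)f(\cdot-\varepsilon y)\dd y$ converges in $\G$. Since $\Pi$, $X_w$ and $Y_w$ are translation invariant, $\Pi(P_\varepsilon f,\cdot)$ has norm at most $\norm{\phi}_{L^1}A$. Thus $\norm{P_\varepsilon f}_{\BMO}\lesssim A$, and we let $\varepsilon\to0$. \qed

\medskip
The same arguments apply when no condition is imposed on the averages of $g$.

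\begin{thm}\label{thm:global}
Every paraproduct satisfies
\[
\Pi(\BMO\times\BMO)+\BMO=\mu(D)Y_\infty+\BMO .
\]
If $\Pi$ is elliptic, then $\Pi(\BMO\times\BMO)=Y_\infty$.
\end{thm}

\begin{proof}
If $f,g\in\BMO$, then $\rho=1+\varepsilon|g|$ is a gauge for small $\varepsilon$, and $\Pi(f,g)\in\BMO(\rho)$ by \eqref{eq:expansion}. So $\Pi(f,g)\in Y_\infty$ by Proposition \ref{prop:Yinf}, and likewise for $\Pi_0$. We saw above that $\Pi(f,g)-\mu(D)\Pi_0(f,g)\in\BMO$. The reverse inclusions follow from Propositions \ref{prop:Yinf} and \ref{prop:iso}, after adding $K$ to the gauge in the elliptic case.
\end{proof}

\subsection{Variable coefficient paraproducts}
In \cite[Theorem 5.6]{RS} the operator \eqref{eq:varpara} is shown to map $\bmo\times X_w$ into $\BMO_{\sigma_w}$ when $m$ is Lipschitz in $x$ and $w$ is admissible and integrable near $0$. The next theorem weakens these hypotheses and improves all three spaces. Put $\omega(r)=1/\log(e+1/r)$.

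\begin{thm}\label{thm:var}
Let $m$ be bounded and measurable, with $|m(t,x)-m(t,y)|\lesssim\omega(|x-y|)$ uniformly in $t$. Then for every weight $w$, every $f\in\BMO$ and every $g\in E_w$, the integral \eqref{eq:varpara} converges in $L^1_{\rm loc}$ and
\[
\Vert\PP(f,g)\Vert_{Y_w}\lesssim\norm{f}_{\BMO}\norm{g}_{E_w}.
\]
\end{thm}

\begin{proof}
For $0<r\le1$, let $\PP_r$ be the part of the integral with $t<r$. We first show that
\begin{equation}\label{eq:L4}
\Vert\PP_r(f,g)\Vert_{L^2}\lesssim\norm{f}_{L^4}\norm{g}_{L^4}.
\end{equation}
Let $\widehat\psi$ vanish for $|\xi|<\alpha$. Take $\widehat\theta\in C_c^\infty(B(0,\alpha/4))$ equal to $1$ near $0$, and put $S_t=\widehat\theta(tD)$ and $m_t=S_t(m(t,\cdot))$. Splitting $\int|\theta(y)|\omega(t|y|)\dd y$ at $|y|=t^{-1/2}$ gives $|m(t,\cdot)-m_t|\lesssim\omega(t)$. Write
\[
m(t,\cdot)P_tg=m_tS_tP_tg+m_t(1-S_t)P_tg+(m(t,\cdot)-m_t)P_tg .
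\]
Let $G$ denote any Littlewood--Paley square function with symbol in $C_c^\infty(\R^n\setminus\{0\})$. By the Cauchy--Schwarz inequality in $t$, the second and third terms contribute at most constant multiples of $Gf\cdot Gg$ and $Gf\cdot Mg$; here we use $\int_0^1\omega(t)^2\dd t/t<\infty$. The product of $Q_tf$ with the first term has spectrum in $t|\xi|\approx1$. Its contribution, paired with $h\in L^2$, is therefore $\lesssim\int Gf\cdot Mg\cdot Gh$. This proves \eqref{eq:L4}. Restricting $Gf$ to $t<\varepsilon$ in these bounds shows that the integral converges in $L^2$.

Now let $\norm{f}_{\BMO}\le1$, $g\in E_w$, $x_0\in B$ and $r=\min(r_B,1)$. We may assume $f_B=0$. Write $f=f_1+f_2$ and $g=g_1+g_2$, where $f_1=f\chi_{2B}$ and $g_1=g\chi_{2B}$. On $B$, for $t<r$,
\[
|Q_tf_2|\lesssim(t/r_B)[f]_{1,B},\qquad|P_tg_2|\lesssim(t/r_B)[g]_{1,B}.
\]
These bounds, the uniform $L^1$ boundedness of $P_t$ and $Q_t$, and \eqref{eq:L4} for $(f_1,g_1)$ give convergence in $L^1(B)$ and
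\[
|\PP_r(f,g)|_B\lesssim[f]_{4,B}[g]_{4,B}\lesssim M_4g(x_0).
\]
If $r_B<1$, the range $r_B<t<1$ remains. There we have $|Q_tf|+t|\nabla Q_tf|\lesssim1$ and $|P_tg|+t|\nabla P_tg|\lesssim Mg(x_0)$ on $B$. So the oscillation of this part over $B$ is at most a constant times
\[
Mg(x_0)\int_{r_B}^1\Big(\frac{r_B}{t}+\omega(2r_B)\Big)\frac{\dd t}{t}\lesssim Mg(x_0).
\]
Thus $\PP(f,g)^\#\lesssim M_4g$, and Proposition \ref{prop:gauge}(2) completes the proof.
\end{proof}

\begin{rem}
For $w=1$ the modulus $\omega$ is sharp, by the test used for pointwise multipliers of $\BMO$ in \cite{St}. Take $\phi,\psi$ as for $\Pi_0$, $m=m(x)$, $g=1$ and $f=\log_+1/|x|$. Then $\PP(f,1)-mf$ is bounded, and $mf\in\BMO$ forces $\osc(m,B(0,r))\lesssim\omega(r)$.
\end{rem}

\section{Application to pointwise products}\label{sec:prod}

By \cite[Corollary 7.4]{RS}, products of two $\bmo$ functions lie in $\BMO_{\sigma_w}$ for the logarithmic weight. We can say exactly which functions are such products. Write $X\cdot X=\{fg:f,g\in X\}$, and define the vector space
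\[
Z_w=\{u\in Y_w:\ |u|^{1/2}\in E_w\}.
\]

\begin{thm}\label{thm:prod}
For every weight, $X_w\cdot X_w=Z_w$. Moreover $\BMO\cdot\BMO=Y_\infty$, and
\[
\bmo\cdot\bmo=\Big\{u:\ \sup_{r_B=1}\int_B\big(|u|+e^{u^\#/\lambda}\big)\dd x<\infty\ \text{ for some }\lambda>0\Big\}.
\]
\end{thm}

\begin{proof}
Let $f,g\in\BMO$ and $\rho=1+\varepsilon(|f|+|g|)$, which is a gauge for small $\varepsilon$. Then $fg/\rho^2$ is bounded, and $fg\in\BMO(\rho)$ by \eqref{eq:expansion} with $\sigma=1$. So $fg\in Y_\infty$. If $f,g\in X_w$, then $\rho\in X_w$ and $fg\in Z_w$.

Conversely, let $u\in Y_\infty$ or $u\in Z_w$. After multiplying $u$ by a constant, there is a gauge $\rho$ with $\norm{u}_\rho\le1$ and $|u|\le\rho^2$. In the first case this is Proposition \ref{prop:Yinf}. In the second we apply Proposition \ref{prop:gauge}(2) to $u^\#+|u|^{1/2}$, and then $\rho\in X_w$. With $d=\rho-\rho_B$, \eqref{eq:recip} gives
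\[
\Big|\frac u\rho-\frac{u_B}{\rho_B}\Big|\le\frac{|u-u_B|}{\rho_B}(1+|d|)+\frac{2|u_B|}{\rho_B^2}(1+|d|)^2 .
\]
Here $|u_B|\le(\rho^2)_B\lesssim\rho_B^2$. By Lemma \ref{lem:JN} and (F1), the right-hand side has average $\lesssim1$ over $B$. Thus $f=u/\rho\in\BMO$ and $u=f\rho$. Since $|f|\le\rho$, we have $f\in X_w$ whenever $\rho\in X_w$.

Finally, let $w(t)=1+\log_+1/t$. In view of \eqref{eq:Elog}, it remains to show that $u\in Z_w$ if $u\in Y_w$ and $\sup_{r_B=1}|u_B|<\infty$. Lemma \ref{lem:JN} gives $((|u|^p)_B)^{1/p}\le Ap^2$ for all $p\ge2$ and all balls of radius $1$, with $A=A(u)$. Summing the exponential series, we obtain \eqref{eq:Elog} for $|u|^{1/2}$.
\end{proof}

\section{Application to bilinear Coifman--Meyer multipliers}\label{sec:CM}

Let $T=T_\sigma$ be a Coifman--Meyer multiplier, and put $a(\xi)=\sigma(\xi,0)$ and $b(\xi)=\sigma(0,\xi)$. Let $\mathcal R_w(T)$ be the linear span of $T(X_w\times X_w)$. The following theorem sharpens \cite[Theorem 7.1]{RS}.

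\begin{thm}\label{thm:CM}
For every weight $w$,
\[
\norm{T(f,g)}_{Y_w}\lesssim\norm{f}_{\BMO}\norm{g}_{X_w}+\norm{f}_{X_w}\norm{g}_{\BMO}
\]
and
\begin{equation}\label{eq:CMrange}
\mathcal R_w(T)+\BMO=(a+b)(D)Z_w+(a-b)(D)Y_w+\BMO .
\end{equation}
Every element of this space is the sum of four values of $T$ on $X_w\times X_w$ and a function in $\BMO$.
\end{thm}

Proposition \ref{prop:iso} is not enough here, because it gives no control on the averages of the first argument. We instead encode $u$ in a phase, somewhat as in Nash's spirals \cite{N}. This leaves the modulus of both arguments equal to the gauge.

\begin{lem}\label{lem:twist}
Let $\rho$ be a gauge and let $u$ be real, with $\norm{u}_\rho\le1$. There is a function $f$ with $|f|=\rho$ and $\norm{f}_{\BMO}\lesssim1$ such that
\[
T(f,\overline f)-\tfrac12(a+b)(D)\rho^2-i(a-b)(D)u\in\BMO .
\]
\end{lem}

\begin{proof}
Let $F$ be a real representative of $\Pi_0(u,\rho^{-2})$, and set $f=\rho e^{iF}$. Fix $B$ and put $d=\rho-\rho_B$ and $\delta=F-F_B$. For every $p$ we have $[d]_{p,B}\lesssim1$, and $[\delta]_{p,B}\lesssim\rho_B^{-1}$ by Lemma \ref{lem:div}. Taylor's formula gives
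\[
f=e^{iF_B}(\rho_B+h),\qquad h=d+i\rho_B\delta+R,\qquad|R|\le\rho_B\delta^2+|d\delta| .
\]
By H\"older's inequality, $[R]_{p,B}\lesssim\rho_B^{-1}$ and $[h]_{p,B}\lesssim1$. In particular $\norm{f}_{\BMO}\lesssim1$.

Now $2\rho_Bd=\rho^2-\rho_B^2-d^2$, and $\rho_B^2\delta=u+O_B(1)$ by Lemma \ref{lem:div}. Hence
\[
\rho_Bh=\tfrac12\rho^2+iu+O_B(1).
\]
The constant factors $e^{\pm iF_B}$ cancel in $T(f,\overline f)$. So \eqref{eq:T1} and \eqref{eq:local} give
\begin{align*}
T(f,\overline f)&=a(D)(\rho_Bh)+b(D)(\rho_B\overline h)+T(h,\overline h)\\
&=a(D)\big(\tfrac12\rho^2+iu\big)+b(D)\big(\tfrac12\rho^2-iu\big)+O_B(1).
\end{align*}
Since $B$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
By \eqref{eq:expansion},
\[
T(f,g)^\#\lesssim\norm{f}_{\BMO}Mg+\norm{g}_{\BMO}Mf+\norm{f}_{\BMO}\norm{g}_{\BMO},
\]
and the norm estimate follows from Proposition \ref{prop:gauge}.

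Write $\equiv$ for equality modulo $\BMO$. For $f,g\in\BMO$ we have
\begin{equation}\label{eq:split}
2T(f,g)\equiv(a+b)(D)(fg)+(a-b)(D)\big(\Pi_0(f,g)-\Pi_0(g,f)\big).
\end{equation}
Indeed, by \eqref{eq:expansion} both sides equal $2g_Ba(D)f+2f_Bb(D)g+O_B(\norm{f}_{\BMO}\norm{g}_{\BMO})$. With Theorems \ref{thm:main} and \ref{thm:prod}, this gives the inclusion $\subset$ in \eqref{eq:CMrange}.

Conversely, let $z\in Z_w$ and $u=u_1+iu_2\in Y_w$, with $u_1,u_2$ real. By homogeneity we may assume that $\norm{u}_\rho\le1$ for a gauge $\rho\in X_w$. Lemma \ref{lem:twist}, applied to $u_1$ and $u_2$, gives $f_1,f_2\in X_w$ with
\[
T(-if_1,\overline{f_1})+T(f_2,\overline{f_2})\equiv\tfrac{1-i}2(a+b)(D)\rho^2+(a-b)(D)u .
\]
By Theorem \ref{thm:prod}, $z-\frac{1-i}2\rho^2=fg$ for some $f,g\in X_w$. By \eqref{eq:split}, $T(f,g)+T(g,f)\equiv(a+b)(D)(fg)$. The four values add up to $(a+b)(D)z+(a-b)(D)u$ modulo $\BMO$.
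\end{proof}

\begin{cor}
For every weight, $Y_w$ is the smallest vector space containing $T(X_w\times X_w)$ for all Coifman--Meyer multipliers $T$.
\end{cor}

\begin{proof}
By \eqref{eq:T1}, such a space contains $L^\infty$ and its images under the Riesz transforms; take $\sigma=1$ and $\sigma=-i\xi_j/|(\xi,\eta)|$. It therefore contains $\BMO$, by the Fefferman--Stein decomposition \cite{FS}. Now apply \eqref{eq:CMrange} to $\Pi_0$, for which $a=1$ and $b=0$.
\end{proof}

\begin{cor}
Let $w(t)=1+\log_+1/t$, so that $X_w=\bmo$. Then
\[
\mathcal R_w(T)+\BMO=a(D)Y_w+b(D)Y_w+\BMO .
\]
This is the whole space \eqref{eq:introbmo} if and only if $\liminf_{|\xi|\to\infty}\big(|\sigma(\xi,0)|+|\sigma(0,\xi)|\big)>0$.
\end{cor}

\begin{proof}
Let $u\in Y_w$. Then $P_1u\in\BMO$ by Corollary \ref{cor:exp}(3). On any ball $B$ of radius $1$ we have $|P_1u-u_B|\lesssim\{u\}_{1,B}\lesssim\norm{u}_{Y_w}$. So $u-P_1u\in Z_w$ by Theorem \ref{thm:prod}, and $Y_w=Z_w+\BMO$. The identity now follows from \eqref{eq:CMrange}, and the criterion from Proposition \ref{prop:onto}.
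\end{proof}

\end{document}
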